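\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title{Optimization of $\delta'$ leaky stars by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Exner's theorem that, among star graphs with $N\ge3$ edges carrying an attractive $\delta'$ interaction, the equiangular one alone has the highest ground state. The comparison rests on two reflections in a sector and treats even and odd $N$ alike. It needs neither a resolvent formula nor special functions; the latter serve only to write the maximal value in its original form.
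\end{abstract}

\maketitle

\section{Introduction} \label{s:intro}

Schr\"odinger operators with an interaction concentrated on a planar graph show clearly how geometry shapes the spectrum. A test case is a star with a fixed attractive coupling, for which one asks what angles between the edges push the ground state highest. For the $\delta$ interaction, Exner and Lotoreichik \cite{EL18} showed that equal angles do. For the $\delta'$ interaction, the basic spectral picture is due to Pankrashkin and Vogel \cite{PV22}, and Exner \cite[Thm.~4.1]{Ex26} has recently proved that the equiangular star is the unique maximizer for every number $N\ge3$ of edges. His proof, the only one known to us that covers odd $N$, starts from a Krein-type resolvent formula, solves the Neumann problem in a sector by the Kontorovich--Lebedev transformation, and checks that the resulting multiplier is convex in the angle.

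The purpose of this note is to compare the stars without solving any boundary value problem. Folding a sector along its bisector expresses everything through one family of operators $D_\omega$, indexed by the opening angle. Cutting a wedge off a sector, or attaching its mirror image, shows that this family is strictly convex. From \cite{Ex26} we keep the decomposition into sectors, the trial vectors built from roots of unity, and the final use of Jensen's inequality. Reflection arguments of a similar kind are known in other settings: Lopes \cite{Lo96} combined reflection with unique continuation to prove symmetry of minimizers, and Bachas \cite{Ba86} derived concavity of a potential from reflection positivity.

The two reflections are described in Section~\ref{s:sector}, the star is introduced in Section~\ref{s:star}, and the theorem is stated and proved in Section~\ref{s:main}. Beyond textbook facts we use two published results: the location of the essential spectrum and, only for the formula giving the maximal value, the Kontorovich--Lebedev expansion theorem.

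\section{Preliminaries: a single sector} \label{s:sector}

For $0<\omega<2\pi$ let $S_\omega=\{(r,\theta):\,r>0,\ 0<\theta<\omega\}$ in polar coordinates. We equip $H^1(S_\omega)$ with the norm $\|f\|_\omega^2=\int_{S_\omega}(|\nabla f|^2+|f|^2)$ and the corresponding scalar product $\la\cdot,\cdot\ra_\omega$. Norms and scalar products of functions written without a subscript are those of $L^2$, and $A[\phi]$ stands for $\la\phi,A\phi\ra$.

The trace $T_\omega f=f(\cdot,0)$ is a bounded map $H^1(S_\omega)\to L^2(\R_+)$ with dense range, and the reflection $(R_\omega f)(r,\theta)=f(r,\omega-\theta)$ is unitary and self-adjoint on $H^1(S_\omega)$. We define bounded self-adjoint operators on $L^2(\R_+)$ by
$$
D_\omega=T_\omega T_\omega^*,\qquad O_\omega=T_\omega R_\omega T_\omega^*.
$$
They are the diagonal and off-diagonal entries of the Neumann-to-Dirichlet map of the sector. Given $\phi\in L^2(\R_+)$, the function $u=T_\omega^*\phi$ is characterized by
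\begin{equation} \label{weak}
\la u,f\ra_\omega=\la\phi,T_\omega f\ra\quad\text{for all } f\in H^1(S_\omega).
\end{equation}
Completing the square, we get
\begin{equation} \label{var}
F_\omega(f):=2\re\la\phi,T_\omega f\ra-\|f\|_\omega^2=D_\omega[\phi]-\|f-T_\omega^*\phi\|_\omega^2,
\end{equation}
so $D_\omega[\phi]$ is the maximum of $F_\omega$, attained only at $T_\omega^*\phi$.

Here is the first reflection. Let $0<a<b<2\pi$, $m=\frac12(a+b)$, and $f\in H^1(S_m)$. Denote by $f^-\in H^1(S_a)$ the restriction of $f$, and by $f^+\in H^1(S_b)$ its extension given by $f^+(r,\theta)=f(r,2m-\theta)$ for $m<\theta<b$. The three functions have the same trace at $\theta=0$, and the wedge $a<\theta<m$ missing from $f^-$ appears twice in $f^+$. Hence
\begin{equation} \label{cut}
F_a(f^-)+F_b(f^+)=2F_m(f).
\end{equation}

\begin{proposition} \label{prop:convex}
For any $\phi\ne0$, the function $\omega\mapsto D_\omega[\phi]$ is nonincreasing and strictly convex on $(0,2\pi)$.
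\end{proposition}
\begin{proof}
Restriction to a smaller sector keeps the trace and does not increase the norm, so monotonicity follows from \eqref{var}. Applying \eqref{cut} to $u=T_m^*\phi$, we obtain
$$
D_a[\phi]+D_b[\phi]\ge F_a(u^-)+F_b(u^+)=2D_m[\phi].
$$
Equality would force $u^-=T_a^*\phi$. Then $\|u^-\|_a^2=\la\phi,T_mu\ra=\|u\|_m^2$ by \eqref{weak}, so $u$ vanishes for $a<\theta<m$. Since $u$ solves $\Delta u=u$ in $S_m$, it is real analytic and thus vanishes identically. This is impossible because $T_m^*$ is injective. Our function is therefore strictly midpoint convex and, being monotone, strictly convex.
\end{proof}

The second reflection folds the sector in half. It gives an operator counterpart of the identity $\coth x+\operatorname{csch}x=\coth\frac x2$ used in \cite{Ex26}.

\begin{proposition} \label{prop:fold}
$O_\omega=D_{\omega/2}-D_\omega\ge0$.
\end{proposition}
\begin{proof}
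Let $u=T_\omega^*\phi$ and let $v$ be the restriction of $u+R_\omega u$ to $S_{\omega/2}$. If $f\in H^1(S_{\omega/2})$ and $\tilde f\in H^1(S_\omega)$ is its even extension across the bisector, then
$$
\la v,f\ra_{\omega/2}=\la u,\tilde f\ra_\omega=\la\phi,T_{\omega/2}f\ra.
$$
Thus $v=T_{\omega/2}^*\phi$, and taking traces yields $D_\omega\phi+O_\omega\phi=D_{\omega/2}\phi$. The inequality follows from the monotonicity in Proposition~\ref{prop:convex}.
\end{proof}

One more estimate will guarantee that a bound state exists. That fact is known \cite{PV22}, see also \cite{Pa17} for a variational proof in the $\delta$ case, but it follows quickly from \eqref{cut} and a local deformation in the manner of Goldstone and Jaffe \cite{GJ92}.

\begin{proposition} \label{prop:bind}
$\|D_{\pi/3}+D_{2\pi/3}\|>2$.
\end{proposition}
\begin{proof}
For $\varepsilon>0$ take $\phi(r)=\ee^{-\varepsilon r}$ and, in Cartesian coordinates, $f=\ee^{-\varepsilon x-y}$ on the quadrant $S_{\pi/2}$. Then
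$$
F_{\pi/2}(f)=\frac1\varepsilon-\frac{2+\varepsilon^2}{4\varepsilon}=\|\phi\|^2-\frac\varepsilon4.
$$
Fix a nonnegative $g\in C_0^\infty(\{y>0\})$ which is not identically zero on the ray $\theta=\frac\pi3$. Using \eqref{cut} and the trial functions $f^-+tg$ on $S_{\pi/3}$ and $f^+$ on $S_{2\pi/3}$, we get
$$
(D_{\pi/3}+D_{2\pi/3})[\phi]-2\|\phi\|^2\ge-\frac\varepsilon2-2t\la f,g\ra_{\pi/3}-t^2\|g\|^2_{\pi/3}
$$
for $t>0$. As $\varepsilon\to0$,
$$
-\la f,g\ra_{\pi/3}\to\int_{S_{\pi/3}}\partial_y(\ee^{-y}g)\,\D x\,\D y=\int_0^\infty\ee^{-\sqrt3x}g(x,\sqrt3x)\,\D x>0.
$$
The lower bound is thus positive if we choose first $t$ and then $\varepsilon$ small enough.
\end{proof}

\section{The $\delta'$ star and its jump operator} \label{s:star}

Let $\Gamma$ consist of $N\ge3$ distinct halflines issuing from the origin, numbered anticlockwise modulo $N$. Let $\omega_j$ be the angle from the $j$th halfline to the next one, so that $\sum_j\omega_j=2\pi$. The equiangular star, with all $\omega_j$ equal to $\tilde\omega=2\pi/N$, is denoted by $\tilde\Gamma$.

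Rotating each sector to the standard position, we identify $H^1(\R^2\setminus\Gamma)$ with $\bigoplus_jH^1(S_{\omega_j})$. The jumps of $f=(f_j)$ across the edges are then given by the bounded operator
$$
J:\,H^1(\R^2\setminus\Gamma)\to L^2(\R_+)^N,\qquad (Jf)_j=T_{\omega_j}f_j-T_{\omega_{j-1}}R_{\omega_{j-1}}f_{j-1}.
$$
For $\beta>0$, the Hamiltonian $H_{\beta,\Gamma}$ is the self-adjoint operator in $L^2(\R^2)$ defined by the closed, semibounded form
$$
q_{\beta,\Gamma}[f]=\|\nabla f\|^2_{L^2(\R^2\setminus\Gamma)}-\beta^{-1}\|Jf\|^2,\qquad f\in H^1(\R^2\setminus\Gamma).
$$
By \cite[Thm.~1]{PV22}, every star satisfies
\begin{equation} \label{ess}
\sigma_\mathrm{ess}(H_{\beta,\Gamma})=[-4\beta^{-2},\infty).
\end{equation}

We put $Q_\Gamma=JJ^*$. This is the Birman--Schwinger operator of \cite{Ex26} at energy $-1$, but all we need to know about its relation to $H_{\beta,\Gamma}$ follows by scaling.

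\begin{proposition} \label{prop:scale}
Let $\mu=\|Q_\Gamma\|$. Then $\inf\sigma(H_{\beta,\Gamma})=-\mu^2/\beta^2$. If $\mu>2$, this number is a discrete eigenvalue of $H_{\beta,\Gamma}$, and $\mu$ is an eigenvalue of $Q_\Gamma$.
\end{proposition}
\begin{proof}
For $\kappa>0$ and $f^\kappa=f(\kappa\,\cdot)$ we have
$$
q_{\beta,\Gamma}[f^\kappa]+\kappa^2\|f^\kappa\|^2=\|f\|_{H^1}^2-(\beta\kappa)^{-1}\|Jf\|^2.
$$
Hence $H_{\beta,\Gamma}\ge-\kappa^2$ holds exactly when $\beta\kappa\ge\|J\|^2=\mu$, which is the first claim. If $\mu>2$, the bottom of the spectrum is a discrete eigenvalue by \eqref{ess}. Writing an eigenfunction as $f^\kappa$ with $\kappa=\mu/\beta$, we find $\|Jf\|^2=\mu\|f\|^2_{H^1}$. Since $J^*J\le\mu$, this means $J^*Jf=\mu f$, so $Jf\ne0$ is an eigenvector of $Q_\Gamma$ with eigenvalue $\mu$.
\end{proof}

Finally, for $\phi=(\phi_j)\in L^2(\R_+)^N$ we have $(J^*\phi)_j=T_{\omega_j}^*\phi_j-R_{\omega_j}T_{\omega_j}^*\phi_{j+1}$, and therefore
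\begin{equation} \label{Q}
Q_\Gamma[\phi]=\sum_{j=1}^N\Big(D_{\omega_j}[\phi_j]+D_{\omega_j}[\phi_{j+1}]-2\re\la\phi_j,O_{\omega_j}\phi_{j+1}\ra\Big).
\end{equation}

\section{Reflection approach to the optimization} \label{s:main}

To state the maximal value we need some notation. The Kontorovich--Lebedev theorem, see e.g.\ \cite{SY18, TF15}, says that
$$
(Wv)(\tau)=\frac{\sqrt{2\tau\sinh\pi\tau}}{\pi}\int_0^\infty v(r)K_{i\tau}(r)\,\frac{\D r}{r},
$$
with $K_{i\tau}$ the Macdonald function, defines a unitary map of $L^2(\R_+,\D r/r)$ onto $L^2(\R_+,\D\tau)$ which turns the self-adjoint operator $-(r\partial_r)^2+r^2$ into multiplication by $\tau^2$. As in \cite{Ex26}, let $\mathbf r$ be multiplication by $r$, let $U_1\psi=W(r^{1/2}\psi)$, and put
$$
m_N^*(\tau)=2\,\frac{\cosh\tilde\omega\tau+c_N}{\sinh\tilde\omega\tau},\qquad
c_N=\max_{z^N=1}(-\re z)=\begin{cases}1,&N\text{ even},\\ \cos\frac\pi N,&N\text{ odd}.\end{cases}
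$$

\begin{theorem}[{\cite[Thm.~4.1]{Ex26}}] \label{thm:main}
Let $N\ge3$ and $\beta>0$. For any star $\Gamma$ with $N$ edges, the bottom of the spectrum of $H_{\beta,\Gamma}$ is a discrete eigenvalue $\lambda_1(\beta,\Gamma)$, and
$$
\lambda_1(\beta,\Gamma)\le\lambda_1(\beta,\tilde\Gamma)=-\mu_N^2/\beta^2,
$$
with equality if and only if $\Gamma$ is a rotation of $\tilde\Gamma$. Here
\begin{equation} \label{value}
\mu_N=\sup\sigma\Big(\mathbf r^{1/2}U_1^*\,\frac{m_N^*(\tau)}{\tau}\,U_1\mathbf r^{1/2}\Big)>2.
\end{equation}
\end{theorem}

The operator in \eqref{value} is understood through its quadratic form on $\operatorname{dom}\mathbf r^{1/2}$; the proof will show that it is bounded.

\begin{proof}
By Proposition~\ref{prop:fold},
\begin{equation} \label{B}
B_\omega:=2D_\omega+2c_NO_\omega=2(1-c_N)D_\omega+2c_ND_{\omega/2}.
\end{equation}
Since $\frac12\le c_N\le1$, Proposition~\ref{prop:convex} shows that $\omega\mapsto B_\omega[\psi]$ is strictly convex for every nonzero $\psi\in L^2(\R_+)$. For an $N$th root of unity $z$ put $\psi_z=N^{-1/2}(z^j\psi)_{j=1}^N$. Then $\|\psi_z\|=\|\psi\|$, and \eqref{Q} gives
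\begin{equation} \label{wave}
Q_\Gamma[\psi_z]=\frac1N\sum_{j=1}^N\big(2D_{\omega_j}-2(\re z)\,O_{\omega_j}\big)[\psi].
\end{equation}

Consider first the equiangular star. The operator $Q_{\tilde\Gamma}$ commutes with the cyclic shift of the edges, whose eigenspaces are $\{\psi_z:\,\psi\in L^2(\R_+)\}$. By \eqref{wave} it is thus the orthogonal sum of the blocks $2D_{\tilde\omega}-2(\re z)\,O_{\tilde\omega}$. As $O_{\tilde\omega}\ge0$, the largest block is $B_{\tilde\omega}$, and
$$
B_{\tilde\omega}\ge2D_{\tilde\omega}+O_{\tilde\omega}=D_{\tilde\omega}+D_{\tilde\omega/2}\ge D_{2\pi/3}+D_{\pi/3}.
$$
Hence $\tilde\mu:=\|Q_{\tilde\Gamma}\|=\|B_{\tilde\omega}\|>2$ by Proposition~\ref{prop:bind}. By Proposition~\ref{prop:scale}, $\tilde\mu$ is an eigenvalue of $Q_{\tilde\Gamma}$, and so of one of the blocks. Since $B_{\tilde\omega}$ dominates that block, a corresponding unit eigenvector $\psi$ satisfies $B_{\tilde\omega}[\psi]=\tilde\mu$.

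Now let $\Gamma$ be a star whose angles are not all equal. With this $\psi$ and with $\re z=-c_N$, relation \eqref{wave} and Jensen's inequality yield
\begin{equation} \label{jensen}
\|Q_\Gamma\|\ge Q_\Gamma[\psi_z]=\frac1N\sum_{j=1}^NB_{\omega_j}[\psi]>B_{\tilde\omega}[\psi].
\end{equation}
Thus $\|Q_\Gamma\|>\tilde\mu>2$. By Proposition~\ref{prop:scale}, both stars have a ground state and $\lambda_1(\beta,\Gamma)<\lambda_1(\beta,\tilde\Gamma)=-\tilde\mu^2/\beta^2$.

This settles the optimization, and it remains to see that $\tilde\mu=\mu_N$. We have
$$
2(1-c_N)\coth\tilde\omega\tau+2c_N\coth\tfrac12\tilde\omega\tau=m_N^*(\tau),
$$
so by \eqref{B} and Proposition~\ref{prop:KL} below, the operator in \eqref{value} is $B_{\tilde\omega}$.
\end{proof}

\begin{proposition} \label{prop:KL}
If $\phi\in\operatorname{dom}\mathbf r^{1/2}$ and $\hat\phi=U_1\mathbf r^{1/2}\phi=W(r\phi)$, then
$$
D_\omega[\phi]=\int_0^\infty\frac{\coth\omega\tau}{\tau}\,|\hat\phi(\tau)|^2\,\D\tau.
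$$
\end{proposition}
\begin{proof}
Functions vanishing near the vertex are dense in $H^1(S_\omega)$, because a point has zero capacity. So $D_\omega[\phi]$ is the supremum of $F_\omega$ over those $f\in H^1(S_\omega)$ for which $f/r\in L^2(S_\omega)$. In polar coordinates,
$$
\|f\|_\omega^2=\int_0^\omega\!\!\int_0^\infty\big(|\partial_\theta f|^2+|r\partial_rf|^2+r^2|f|^2\big)\frac{\D r}{r}\,\D\theta.
$$
Hence $W$, applied in the radial variable, maps these $f$ onto the set of all $h$ with $h,\,\tau h,\,\partial_\theta h\in L^2(\R_+\times(0,\omega))$, and
$$
F_\omega(f)=\int_0^\infty\Big[2\re\big(\overline{\hat\phi(\tau)}\,h(\tau,0)\big)-\int_0^\omega\big(|\partial_\theta h|^2+\tau^2|h|^2\big)\D\theta\Big]\D\tau.
$$
For fixed $\tau$, the bracket is maximized by the solution of $h''=\tau^2h$ with $h'(0)=-\hat\phi(\tau)$ and $h'(\omega)=0$. This is $h=\hat\phi(\tau)\cosh(\tau(\omega-\theta))/(\tau\sinh\omega\tau)$, and the maximum is $\tau^{-1}\coth(\omega\tau)|\hat\phi(\tau)|^2$. The truncations of this $h$ to $\frac1n<\tau<n$ are admissible, so the claim follows by monotone convergence.
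\end{proof}

\section{Concluding remarks} \label{s:concl}

For even $N$ the maximal value is elementary. In this case \eqref{B} gives $\mu_N=2\|T_{\pi/N}\|^2$, and the norm is known from the Robin problem in an angle \cite{LP08}. Indeed, for $\omega<\frac\pi2$ and $v=(\cos\omega,\sin\omega)$, the divergence theorem gives $\sin\omega\,\|T_\omega f\|^2=-\int_{S_\omega}v\cdot\nabla|f|^2\le\|f\|_\omega^2$, with equality for $f=\ee^{-x\cos\omega-y\sin\omega}$. Consequently,
$$
\lambda_1(\beta,\tilde\Gamma)=-\frac{4}{\beta^2\sin^2(\pi/N)}\qquad\text{for even } N\ge4.
$$

It is conjectured in \cite[Sec.~5]{Ex26} that the equiangular star stays optimal when the strength varies along the edges. The reflections preserve $r$, so they confirm this when all the halflines carry the same measurable profile $\beta:\R_+\to[\beta_0,\infty)$ with $\beta_0>0$. Fix $\kappa>0$, use $\int(|\nabla f|^2+\kappa^2|f|^2)$ as the squared norm, and replace $T_\omega$ by $\beta^{-1/2}T_\omega$. Propositions~\ref{prop:convex} and~\ref{prop:fold} and formula \eqref{Q} hold with the same proofs, and $H_{\beta,\Gamma}\ge-\kappa^2$ now means $\|Q_\Gamma\|\le1$. Taking the supremum over unit vectors $\psi$ in \eqref{jensen}, we get $\|Q_\Gamma\|\ge\|Q_{\tilde\Gamma}\|$ for every $\kappa$. Since both spectra contain zero, it follows that $\inf\sigma(H_{\beta,\Gamma})\le\inf\sigma(H_{\beta,\tilde\Gamma})$. If the right-hand side is a negative eigenvalue $-\kappa^2$, the supremum is attained for that $\kappa$, and the inequality is strict unless the angles are equal. The argument does not cover stars with finite edges, whose form domain does not split into sectors.

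\subsection*{AI usage} This note was written by Claude, an AI system made by Anthropic.

\end{document}
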